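\documentclass[a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FV}{\mathcal{FV}(\Omega)}
\newcommand{\FVE}{\mathcal{FV}(\Omega,E)}
\newcommand{\oacx}{\overline{\operatorname{acx}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of the linearisation theorem]{A short proof of the
linearisation theorem for weighted spaces of vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

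\begin{abstract}
Kruse's linearisation theorem lists five conditions under which a weighted space
$\mathcal{FV}(\Omega,E)$ of vector-valued functions is isomorphic to the
$\varepsilon$-product $\mathcal{FV}(\Omega)\varepsilon E$. We give a short proof. One
lemma on closed absolutely convex sets yields both the topological embedding and, in a
single step, surjectivity under three of the conditions. Under the other two it is enough
to pass to a limit. The proof shows that the approximation hypothesis in the quasi-complete
case is superfluous.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the representation of vector-valued functions by continuous
linear operators. Let $\FV$ be a weighted space of scalar-valued functions on a set
$\Omega$, and $\FVE$ its counterpart with values in a locally convex Hausdorff space $E$.
An element of the $\varepsilon$-product $\FV\varepsilon E=L_{e}(\FV_{\kappa}',E)$ becomes a
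function on $\Omega$ when it is applied to the point evaluations $\delta_{x}$. The problem
is to decide whether the resulting map
\[
S\colon\FV\varepsilon E\to\FVE,\quad S(u)(x):=u(\delta_{x}),
\]
is an isomorphism of locally convex spaces.

Positive answers were found by Schwartz \cite{Sch55,Sch57} for differentiable functions, by
Grothendieck \cite{Gro} for nuclear function spaces, by Bierstedt \cite{B1,B2} for weighted
continuous functions, by Komatsu \cite{Kom} for ultradifferentiable functions and by Bonet,
Frerick and Jord\'a \cite{BFJ} for sheaves of smooth functions. Kruse developed a common
framework for such results in \cite{K20}, see \cite[Theorem 14, p.\ 1524]{K20}. We consider
his main theorem in the form \cite[3.2.4 Theorem]{K23}, which offers five alternative
sufficient conditions a)--e).

His proof, the only one known to us in this generality, has two parts. First, the seminorms
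of $\FV\varepsilon E$ are computed by a density argument. Second, for $f\in\FVE$ a candidate
$R_{f}^{t}$ for $S^{-1}(f)$ is shown to take its values in $E$. This is done separately for
each condition, by means of Cauchy nets, bounded Cauchy nets, Cauchy sequences, gauge
functionals and the Mackey--Arens theorem, respectively.

Our aim is to obtain both parts from the same four-line lemma. It says that an operator on
$\FV_{\kappa}'$ which maps the functionals defining a seminorm into a closed absolutely
convex set $C$ maps the whole polar of the unit ball of that seminorm into $C$. If $C$ is a
ball in $E$, we get the embedding. If $C$ is a complete or weakly compact set containing the
weighted range of $f$, we get surjectivity under a), b) and e) at once, without
approximating any functional. Conditions c) and d) provide an approximating sequence by
assumption, and we only have to take its limit.

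\subsection*{Organisation of this note}
Section \ref{sect:notation} collects the definitions. The complete proof is in Section
\ref{sect:proof}. Beyond the definitions, it relies only on the Hahn--Banach, bipolar and
Mackey--Arens theorems. Section \ref{sect:consequences} is not needed for it. There we
describe the range of $S$, recover \cite[3.2.5 Corollary]{K23} under weaker assumptions and
show that the approximation hypotheses in c) and d) cannot be omitted.

\subsection*{Concerning originality}
The framework, the theorem, the operator $R_{f}^{t}$ and the estimate \eqref{eq:continuous}
are taken from \cite{K20,K23}, and representing a function by a transposed operator goes
back to Schwartz and Grothendieck. Lemma \ref{lem:key} is a form of the bipolar theorem. The
corresponding polar identity occurs in the proof of \cite[3.1.8 Lemma]{K23}, following
Bierstedt \cite{B1,B2}, but there it serves only to compute seminorms. Our contribution is
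to use it for surjectivity as well. Cases c) and d) are condensed versions of Kruse's
arguments, and d) amounts to the known fact that locally complete subspaces are locally closed
\cite[Proposition 5.1.20 (i), p.\ 155]{PB}. No result of \cite{K20,K23} is used in our
proofs.

\section{Notation and preliminaries}\label{sect:notation}

\subsection*{Locally convex Hausdorff spaces and $\varepsilon$-products}
We write lcHs for a locally convex Hausdorff space over $\K=\R$ or $\C$, and isomorphisms are
linear and topological. Throughout, $E$ is an lcHs with a directed fundamental system of
seminorms $(p_{\alpha})_{\alpha\in\mathfrak{A}}$, and
$B_{\alpha}:=\{e\in E\;|\;p_{\alpha}(e)<1\}$. The polar of a set $A$ is $A^{\circ}$ and its
closed absolutely convex hull is $\oacx(A)$. The algebraic dual of $E'$ is $E'^{\star}$, and
$\mathcal{J}\colon E\to E'^{\star}$ is the canonical injection.

For an lcHs $Z$ let $Z_{\kappa}'$ be its dual with the topology of uniform convergence on
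absolutely convex compact sets. The \emph{$\varepsilon$-product} $Z\varepsilon E$ is the
space $L(Z_{\kappa}',E)$ of continuous linear operators with the topology of uniform
convergence on the equicontinuous subsets of $Z'$. We need three textbook facts
(see \cite[Chap.\ 22, 23]{MV}).
\begin{itemize}
\item Hahn--Banach: $p_{\alpha}(e)=\sup_{e'\in B_{\alpha}^{\circ}}|e'(e)|$ for $e\in E$.
\item Bipolar theorem: $C^{\circ\circ}=C$ for every non-empty, closed, absolutely convex
subset $C$ of an lcHs.
\item Mackey--Arens: every continuous linear functional on $Z_{\kappa}'$ is the evaluation at
an element of $Z$.
\end{itemize}

A \emph{disk} in $Z$ is a bounded absolutely convex set $B$, and $Z_{B}$ denotes its span,
normed by the gauge of $B$. A sequence \emph{converges locally} if it converges in some
$Z_{B}$. The space $Z$ is \emph{locally complete} if $Z_{B}$ is complete for each closed disk
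$B$, and \emph{quasi-complete} if its closed bounded sets are complete.

\subsection*{Weighted spaces}
The following notions are those of \cite[Sections 3.1, 3.2]{K23}. Fix non-empty sets
$\Omega$, $J$, $M$ and $\omega_{m}$, $m\in M$, and weights
$\nu_{j,m}\colon\omega_{m}\to[0,\infty)$, $j\in J$, such that for all $m\in M$ and
$x\in\omega_{m}$ some $\nu_{j,m}(x)$ is positive. For $Y\in\{\K,E\}$ let linear maps
$T^{Y}_{m}\colon Y^{\Omega}\supset\dom T^{Y}_{m}\to Y^{\omega_{m}}$ be given, and let
$F(\Omega,Y)$ be the intersection of all $\dom T^{Y}_{m}$ with a prescribed linear subspace
of $Y^{\Omega}$. For $f\in F(\Omega,E)$ put
\[
N_{j,m}(f):=\{\nu_{j,m}(x)T^{E}_{m}(f)(x)\;|\;x\in\omega_{m}\},\qquad
|f|_{j,m,\alpha}:=\sup_{e\in N_{j,m}(f)}p_{\alpha}(e).
\]
The space $\FVE$ consists of the $f$ for which all $|f|_{j,m,\alpha}$ are finite, and it
carries these seminorms. Replacing $E$ by $\K$ gives $\FV$ with seminorms $|\cdot|_{j,m}$.
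We always assume that both are \emph{$\dom$-spaces}: they are Hausdorff, their systems of
seminorms are directed, and $\delta_{x}\in\FV'$ for $x\in\Omega$.

Set $T^{\K}_{m,x}(g):=T^{\K}_{m}(g)(x)$ for $g\in\FV$ and
\[
D_{j,m}:=\{\nu_{j,m}(x)T^{\K}_{m,x}\;|\;x\in\omega_{m}\},\qquad
U_{j,m}:=\{g\in\FV\;|\;|g|_{j,m}\leq 1\}.
\]
By definition $|g|_{j,m}=\sup_{y\in D_{j,m}}|y(g)|$. Hence $D_{j,m}\subset U_{j,m}^{\circ}$
and $T^{\K}_{m,x}\in\FV'$. Since the seminorms are directed, each equicontinuous subset of
$\FV'$, in particular each singleton, lies in a multiple of some $U_{j,m}^{\circ}$. So the
topology of $\FV\varepsilon E$ is generated by the seminorms
\[
\|u\|_{j,m,\alpha}:=\sup_{y\in U_{j,m}^{\circ}}p_{\alpha}(u(y)).
\]

\begin{defn}[consistent, strong]
The \emph{generator} $(T^{E}_{m},T^{\K}_{m})_{m\in M}$ is called
\begin{enumerate}
\item[a)] \emph{consistent} if $S(u)\in F(\Omega,E)$ and
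$T^{E}_{m}(S(u))(x)=u(T^{\K}_{m,x})$ for all $u\in\FV\varepsilon E$, $m\in M$ and
$x\in\omega_{m}$,
\item[b)] \emph{strong} if $e'\circ f\in F(\Omega,\K)$ and
$T^{\K}_{m}(e'\circ f)=e'\circ T^{E}_{m}(f)$ for all $f\in\FVE$, $e'\in E'$ and $m\in M$.
\end{enumerate}
\end{defn}

If $f\colon\Omega\to E$ satisfies $e'\circ f\in\FV$ for all $e'\in E'$, we define
\[
R_{f}\colon E'\to\FV,\;R_{f}(e'):=e'\circ f,\qquad
R_{f}^{t}\colon\FV'\to E'^{\star},\;R_{f}^{t}(y):=y\circ R_{f}.
\]
The space $\FVE_{\kappa}$ consists of those such $f$ for which every
$R_{f}(B_{\alpha}^{\circ})$ is relatively compact in $\FV$. For a strong generator and
$f\in\FVE$ the definitions give
\begin{equation}\label{eq:strong}
|e'\circ f|_{j,m}=\sup_{e\in N_{j,m}(f)}|e'(e)|<\infty,\quad e'\in E'.
\end{equation}
Thus $R_{f}^{t}$ is defined, and evaluating at $e'\in E'$ shows that
\begin{equation}\label{eq:values}
R_{f}^{t}(\delta_{x})=\mathcal{J}(f(x)),\quad x\in\Omega,\qquad
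R_{f}^{t}(D_{j,m})=\mathcal{J}(N_{j,m}(f)).
\end{equation}

\section{The $\varepsilon$-product for weighted function spaces}\label{sect:proof}

\subsection*{$\varepsilon$-into-compatibility}
We begin with the lemma on which everything rests.

\begin{lem}\label{lem:key}
Let $X$ be an lcHs, $u\in L(\FV_{\kappa}',X)$ and $C\subset X$ closed and absolutely convex.
If $u(D_{j,m})\subset C$, then $u(U_{j,m}^{\circ})\subset C$.
\end{lem}
\begin{proof}
Let $x'\in C^{\circ}$. By the Mackey--Arens theorem there is $g\in\FV$ with $x'(u(y))=y(g)$
for all $y\in\FV'$. Taking $y\in D_{j,m}$, we see that $|g|_{j,m}\leq 1$. Hence
$|x'(u(y))|\leq 1$ for all $y\in U_{j,m}^{\circ}$, and so
$u(U_{j,m}^{\circ})\subset C^{\circ\circ}=C$.
\end{proof}

Its first application is the embedding part of the theorem, which is
\cite[3.1.12 Theorem]{K23}.

\begin{prop}\label{prop:into}
If the generator is consistent, then $S$ is an isomorphism of $\FV\varepsilon E$ onto a
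subspace of $\FVE$.
\end{prop}
\begin{proof}
Let $u\in\FV\varepsilon E$. Consistency gives $S(u)\in F(\Omega,E)$ and
$N_{j,m}(S(u))=u(D_{j,m})$, so $r:=|S(u)|_{j,m,\alpha}\leq\|u\|_{j,m,\alpha}<\infty$. Lemma
\ref{lem:key} with $C:=\{e\in E\;|\;p_{\alpha}(e)\leq r\}$ yields
$\|u\|_{j,m,\alpha}\leq r$. Thus $S$ maps into $\FVE$ and preserves all the defining
seminorms.
\end{proof}

\subsection*{$\varepsilon$-compatibility}
We state the five conditions for one function at a time.

\begin{cond}\label{cond}
For a strong generator and $f\in\FVE$ consider the following.
\begin{enumerate}
\item[a)] $E$ is complete.
\item[b)] $E$ is quasi-complete.
\item[c)] $E$ is sequentially complete, and each $y\in\FV'$ is the limit in
$\FV_{\kappa}'$ of a sequence $(y_{n})$ with $R_{f}^{t}(y_{n})\in\mathcal{J}(E)$ for all $n$.
\item[d)] $E$ is locally complete, and each $y\in\FV'$ is the local limit in
$\FV_{\kappa}'$ of a sequence $(y_{n})$ with $R_{f}^{t}(y_{n})\in\mathcal{J}(E)$ for all $n$.
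\item[e)] Each $N_{j,m}(f)$ lies in an absolutely convex $\sigma(E,E')$-compact subset of
$E$.
\end{enumerate}
\end{cond}

In \cite[3.2.3 Condition]{K23} these are imposed on all $f\in\FVE$. Moreover, b) there also
requires each $y\in\FV'$ to be the limit of a bounded net which $R_{f}^{t}$ maps into
$\mathcal{J}(E)$. The next theorem therefore contains \cite[3.2.4 Theorem]{K23}.

\begin{thm}\label{thm:main}
Let the generator be strong and consistent. If $f\in\FVE\cap\FVE_{\kappa}$ satisfies one of
the Conditions \ref{cond}, then $\mathcal{J}^{-1}\circ R_{f}^{t}$ is a well-defined element
of $\FV\varepsilon E$ and $S(\mathcal{J}^{-1}\circ R_{f}^{t})=f$.

Consequently, if $\FVE\subset\FVE_{\kappa}$ and every $f\in\FVE$ satisfies one of the
Conditions \ref{cond}, then $S\colon\FV\varepsilon E\to\FVE$ is an isomorphism with inverse
$f\mapsto\mathcal{J}^{-1}\circ R_{f}^{t}$.
\end{thm}
\begin{proof}
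The second assertion follows from the first and Proposition \ref{prop:into}. For the first,
consider
\[
X:=\bigl\{\xi\in E'^{\star}\;|\;\forall\;\alpha\in\mathfrak{A}:\;
\widetilde{p}_{\alpha}(\xi):=\sup_{e'\in B_{\alpha}^{\circ}}|\xi(e')|<\infty\bigr\}
\]
with the seminorms $\widetilde{p}_{\alpha}$. As the sets $B_{\alpha}^{\circ}$ span $E'$, this
topology is finer than the Hausdorff topology $\sigma(X,E')$. By the Hahn--Banach theorem
$\widetilde{p}_{\alpha}\circ\mathcal{J}=p_{\alpha}$, so we may identify $E$ with the
topological subspace $\mathcal{J}(E)$ of $X$. Put $u:=R_{f}^{t}$. Then
\begin{equation}\label{eq:continuous}
\widetilde{p}_{\alpha}(u(y))=\sup_{g\in R_{f}(B_{\alpha}^{\circ})}|y(g)|,\quad y\in\FV',
\end{equation}
and $R_{f}(B_{\alpha}^{\circ})$ has an absolutely convex compact closure because
$f\in\FVE_{\kappa}$. Hence $u\in L(\FV_{\kappa}',X)$. By \eqref{eq:values} we have
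$u(\delta_{x})=f(x)$ and $u(D_{j,m})=N_{j,m}(f)$. It remains to show that
$u(\FV')\subset E$.

\emph{Cases a), b), e).} The bounded set $N_{j,m}(f)$ lies in an absolutely convex set
$C\subset E$ which is complete or $\sigma(E,E')$-compact: in a) and b) take
$C:=\oacx(N_{j,m}(f))$, formed in $E$. Such a set is closed in $X$, in the second case
because it is $\sigma(X,E')$-compact. Lemma \ref{lem:key} gives
$u(U_{j,m}^{\circ})\subset C\subset E$, and the sets $U_{j,m}^{\circ}$ span $\FV'$.

\emph{Cases c), d).} Let $y\in\FV'$ and choose $(y_{n})$ as in the condition, so that
$u(y_{n})\in E$. In c) we have $u(y_{n})\to u(y)$ in $X$, and $E$ is sequentially complete,
so $u(y)\in E$. In d) we have $y_{n}\to y$ in $\FV'_{A}$ for a disk $A$ in $\FV_{\kappa}'$,
hence $u(y_{n})\to u(y)$ in $X_{B}$ for the closed disk $B:=\overline{u(A)}$ in $X$. The
normed subspace $E\cap X_{B}=E_{B\cap E}$ of $X_{B}$ is complete, since $B\cap E$ is a closed
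disk in $E$. So $u(y)\in E$ again.
\end{proof}

\section{Consequences}\label{sect:consequences}

In this section we also use the Alao\u{g}lu--Bourbaki theorem: the polar of a zero
neighbourhood of an lcHs $Z$ is compact in $Z_{\kappa}'$. First, the range of $S$ has a
description that involves no completeness assumption on $E$.

\begin{cor}\label{cor:range}
Let the generator be strong and consistent. Then $f\in\FVE$ belongs to the range of $S$ if
and only if each $N_{j,m}(f)$ lies in an absolutely convex compact subset of $E$.
\end{cor}
\begin{proof}
If $f=S(u)$, then $N_{j,m}(f)=u(D_{j,m})$ lies in the absolutely convex compact set
$u(U_{j,m}^{\circ})$. Conversely, the condition and \eqref{eq:strong} give
$R_{f}\in L(E_{\kappa}',\FV)$. Hence each $R_{f}(B_{\alpha}^{\circ})$ is compact, and Theorem
\ref{thm:main} applies with Condition \ref{cond} e).
\end{proof}

Sufficiency is proved in the same way in \cite[3.2.5 Corollary (iv)]{K23}. For continuous
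functions, criteria in terms of weighted ranges go back to Bierstedt \cite{B1,B2}. Necessity
shows that e) holds whenever $S$ is surjective. The other three parts of
\cite[3.2.5 Corollary]{K23} are contained in the next statement. There, $E$ is complete in
(i) and $\FV$ is a Fr\'echet--Schwartz space in (ii).

\begin{cor}\label{cor:classes}
Let the generator be strong and consistent. Then $S$ is an isomorphism onto $\FVE$ if
\begin{enumerate}
\item[(i)] $\FV$ is a semi-Montel space and $E$ is quasi-complete, or
\item[(ii)] $\FV$ is a Schwartz space and $E$ is locally complete, or
\item[(iii)] $E$ is a semi-Montel space.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prop:into} it suffices to show that each $f\in\FVE$ is in the range of
$S$.

(i) By \eqref{eq:strong} the sets $R_{f}(B_{\alpha}^{\circ})$ are bounded, hence relatively
compact. Apply Theorem \ref{thm:main} with Condition \ref{cond} b).

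(ii) Fix $j,m$. By the dual characterisation of Schwartz spaces (see \cite[Chap.\ 24]{MV})
there are $i,k$ such that $U_{j,m}^{\circ}$ is compact in the span of $U_{i,k}^{\circ}$,
normed by $\|y\|:=\sup_{g\in U_{i,k}}|y(g)|$. Put $B:=\oacx(N_{i,k}(f))$ and identify $E$
with $\mathcal{J}(E)$. By \eqref{eq:values} the operator $R_{f}^{t}$ maps
$\operatorname{span}D_{j,m}$ into $E$. For $y$ in this span and $e'\in B^{\circ}$ we get from
\eqref{eq:strong} that
\[
|e'(R_{f}^{t}(y))|=|y(e'\circ f)|\leq\|y\|,
\]
so $R_{f}^{t}(y)\in\|y\|B$ by the bipolar theorem. Thus $R_{f}^{t}$ maps
$(\operatorname{span}D_{j,m},\|\cdot\|)$ continuously into the Banach space $E_{B}$, and
$N_{j,m}(f)=R_{f}^{t}(D_{j,m})$ is precompact in $E_{B}$. Its closed absolutely convex hull
in $E_{B}$ is compact there and hence in $E$. Apply Corollary \ref{cor:range}.

(iii) The sets $\oacx(N_{j,m}(f))$ are closed and bounded, hence compact. Apply Corollary
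\ref{cor:range}.
\end{proof}

The device in (ii) of proving precompactness in a Banach space $E_{B}$ comes from
\cite[Lemma 1, Proposition 2, p.\ 354]{BJM}. We close by showing that, in contrast to b),
neither c) nor d) can be reduced to its completeness assumption.

\begin{exa}
There are a compact Hausdorff space $\Omega$ and a sequentially complete, hence locally
complete, lcHs $E$ with the following properties. The identity maps form a strong, consistent
generator for $\mathcal{C}(\Omega)$ and $\mathcal{C}(\Omega,E)$ with the topology of uniform
convergence, $\mathcal{C}(\Omega,E)\subset\mathcal{C}(\Omega,E)_{\kappa}$, and $S$ is not
surjective.
\end{exa}
\begin{proof}
Let $\Omega:=\{0,1\}^{I}$ with $|I|>2^{\aleph_{0}}$. If $A\subset\Omega$ is dense, then
$i\mapsto\{a\in A\;|\;a_{i}=1\}$ is injective, so $\Omega$ is not separable. The space
$Y:=\mathcal{C}(\Omega)_{\kappa}'$ is sequentially complete by the Banach--Steinhaus theorem.
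For countable $A\subset\Omega$ let $Y_{A}$ be the closed subspace of Radon measures supported
in $\overline{A}$, and let $E\subset Y$ be the union of all $Y_{A}$. Every sequence in $E$
lies in a single $Y_{A}$, so $E$ is a sequentially complete subspace. The Haar measure of
$\Omega$ has full support, so $E\neq Y$.

The generator is clearly strong. The Arzel\`a--Ascoli theorem gives
$\mathcal{C}(\Omega,E)\subset\mathcal{C}(\Omega,E)_{\kappa}$ and the continuity of
$\delta\colon\Omega\to E$, $x\mapsto\delta_{x}$. Hence each $S(u)=u\circ\delta$ is
continuous, and the generator is consistent. If $\delta=S(u)$, then $u\in L(Y,E)$ fixes all
$\delta_{x}$. Their span is dense in $Y$ by the Mackey--Arens and Hahn--Banach theorems, so
$u$ is the identity of $Y$. This contradicts $E\neq Y$.
\end{proof}

\end{document}
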